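# A Chern-Simons Matrix Model for Multilayer FQH States with General Interlayer Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a gauged matrix quantum mechanics for every multilayer fractional quantum Hall (FQH) state whose $K$ matrix has non-negative entries and odd diagonal. Its physical states are found exactly and correspond one to one to the Halperin state with all its edge and quasihole excitations. For couplings polynomial in the number of electrons, this correspondence preserves the lowest Landau level inner product to any prescribed accuracy, uniformly over all states. We also prove that no model with Gaussian norm and polynomial constraints can preserve it exactly. At any fixed coupling, the eigenvalues at large $N$ obey the electrostatics of the matrix $K$. For positive definite $K$ this gives the filling factor $\sum_{a,b}(K^{-1})_{ab}$. The chiral Jain and Haldane series are special cases.

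**Keywords:** *Multilayer FQH states and hierarchies, Chern-Simons matrix model, Halperin wave functions, Brown measure.*

**Contents.** 1 Introduction. 2 Multilayer Systems and Complex Matrices. 3 Matrix Model for Multilayer States. 4 Inner Products. 5 Filling Factors at Large $N$. 6 Examples and Hierarchies. 7 Discussion and Conclusion.

## 1 Introduction

Susskind [1] proposed to describe the Laughlin fluid by non-commutative (NC) Chern-Simons theory. Polychronakos [2] turned this proposal into a finite matrix model, whose states were listed in [3].

El Rhalami and Saidi [4] proposed extensions to rational filling factors. For $n$ equivalent layers they wrote a $U(n)$ model with $\nu=n/k$. For hierarchical states they wrote an action whose kinetic term contains the Wen-Zee matrix [5] and in which $\nu$ is an input. The states of these models were not determined. For layers coupled by an integer matrix $K$, one wants to obtain the Halperin wave function [6]

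$$\Psi_K=\prod_a\prod_{i<j}(z^a_i-z^a_j)^{K_{aa}}\prod_{a<b}\prod_{i,j}(z^a_i-z^b_j)^{K_{ab}}. \tag{1.1}$$

To our knowledge, later work has left two questions open.

*Interlayer couplings.* The model with $p$ boundary fields [7] was solved by Dorey, Tong and Turner [8], and its large $N$ algebra was studied in [9]. It gives $\nu=p/(k+p)$, with the interlayer exponent fixed to one. Jellal and Schreiber [10] proposed a bilayer model, in which the analogue of (1.1) is an ansatz matched to electrons by a formal substitution. Cappelli and Rodriguez [11] obtained matrix analogues of Jain states from a projected Maxwell-Chern-Simons matrix theory. A solved model for general $K$ is missing. One difficulty is that two NC $U(1)$ fields admit no local gauge invariant mutual Chern-Simons term [12].

*Inner products.* Even for one layer, the norm of the Polychronakos model differs from that of the lowest Landau level [13, 14]. The problem of finding a unitary map to Laughlin states was raised in [15].

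We address both questions. Throughout, $K$ is a symmetric $n\times n$ matrix of non-negative integers with odd diagonal, and $\bar K$ is its largest entry. Layer $a$ has $N_a$ electrons, and $N=\sum_aN_a$. Our model depends on two couplings $g$ and $\sigma$, and the results are the following.

- **Exact solution (Result I).** The physical states correspond one to one to the functions $f\Psi_K$, where $f$ is any polynomial symmetric in each layer.

- **Approximate unitarity (Result II).** This correspondence preserves all inner products of unit vectors up to the error
$$\delta=\frac{20\bar K^2N^5}{g\sigma}+\bar K^3N^6\sigma^2. \tag{1.2}$$
For example, $\sigma=N^{-4}$ and $g=N^{11}$ give $\delta=O(N^{-2})$. This includes the Laughlin case $n=1$.

- **No exact unitarity (Result III).** For $K\neq\mathbf 1$, no matrix model with Gaussian norm and polynomial constraints has zero error, if its eigenvalues are to be the electron coordinates.

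- **Filling factors (Result IV).** The densities need no tuning with $N$. Let $K$ be positive definite and let all $\nu_a$ below be positive. For $\sigma=0$, any fixed $g>0$, and $N_a$ asymptotically proportional to $\nu_a$, the layers fill a common disc uniformly, with
$$\nu_a=\sum_b(K^{-1})_{ab},\qquad \nu=\sum_{a,b}(K^{-1})_{ab}. \tag{1.3}$$

Several ingredients are borrowed. Bifundamental fields are known to generate products of eigenvalue differences in quiver matrix integrals [16], and magnetic interactions in quiver quantum mechanics [17]. Our constraints are conjugated derivatives, as in Witten's construction [18]. Section 4.1 adapts the pseudospectral argument of Banks, Kulkarni, Mukherjee and Srivastava [19]. Section 5 follows ideas of Śniady on the entropy and regularization of Brown measures [20], and uses a theorem of Schultz [21].

Section 2 fixes conventions and collects three elementary estimates. Section 3 defines and solves the model. Section 4 treats inner products and section 5 the large $N$ limit. Section 6 works out bilayers and the two hierarchies, and section 7 discusses the scope of the results.

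## 2 Multilayer Systems and Complex Matrices

### 2.1 Multilayer representation

We write lowest Landau level states as polynomials $\psi(z)$, with
$$\|\psi\|^2=\int|\psi|^2e^{-|z|^2}\prod_{a,i}\frac{d^2z^a_i}{\pi},\qquad |z|^2=\sum_{a,i}|z_i^a|^2 .$$
In these units a filled level has density $1/\pi$.

Let $\mathcal S$ be the algebra of polynomials symmetric in each layer, and let $\Delta=\prod_a\prod_{i<j}(z^a_i-z^a_j)$. Electron states have the form $\Delta F$ with $F\in\mathcal S$. Since the $K_{aa}$ are odd,
$$\Psi_K=\Delta J,\qquad J\in\mathcal S. \tag{2.1}$$
The space $\mathcal S\Psi_K$ consists of the Halperin state and its edge and quasihole excitations.

### 2.2 Matrix representation

Let $Z_a$ be a complex $N_a\times N_a$ matrix with eigenvalues $z^a_i$, and let $\mathcal G=\prod_aU(N_a)$ act by conjugation. The invariant holomorphic polynomials are the $F\in\mathcal S$ evaluated on the eigenvalues, which we write $F(Z)$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert-Schmidt norms, and $|Y|^2=Y^\dagger Y$.

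Each $Z_a$ is unitarily conjugate to $\mathrm{diag}\,z^a+T_a$, with $T_a$ strictly upper triangular. For an invariant function $\varphi$, the Ginibre-Dyson formula [23] reads
$$\int\varphi(Z)\,e^{-\sum\|Z_a\|_2^2}\,dZ=\text{const}\int\varphi(\mathrm{diag}\,z+T)\,|\Delta|^2e^{-|z|^2-\sum\|T_a\|_2^2}\,dz\,dT. \tag{2.2}$$
Hence, for a constant $c>0$, the map $\Delta F\mapsto cF(Z)$ is an isometry into the Fock space of the matrices.

### 2.3 Coherent state densities

Let $F(u)$ be a non-zero vector-valued polynomial on $\mathbb C^d$, and let $h\propto\|F(u)\|^2e^{-|u|^2}$ be the associated probability density. Conditioning on some of the coordinates, in any orthonormal frame, gives a density of the same type. We use three properties.

**(a)** For $d=1$ and $r>0$,
$$h(u_0)\le\frac1{\pi(1-e^{-r^2})}\int_{|u-u_0|\le r}h\,d^2u,\qquad\text{and so}\quad h\le\frac1\pi. \tag{2.3}$$
Indeed $h(u)\,e^{|u-u_0|^2}$ is a constant multiple of $\|F(u)e^{-\bar u_0u}\|^2$, which is subharmonic. Apply the sub-mean inequality on circles about $u_0$.

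**(b)** If $F$ has degree at most $m$, then
$$\mathbb E|u|^2\le d+m,\qquad \mathbb E\,e^{|u|^2/2}\le2^{d+m}. \tag{2.4}$$
Homogeneous parts of different degrees are orthogonal on every sphere. Thus $|u|^2$ is a mixture of Gamma variables of shapes $d,\dots,d+m$, which gives (2.4).

**(c)** For every coordinate (compare [24]),
$$\int\frac{|\partial h/\partial u_j|^2}{h}\le1. \tag{2.5}$$
We have $\partial_jh\propto\langle F,(\partial_j-\bar u_j)F\rangle e^{-|u|^2}$. Integration by parts shows that $(\partial_j-\bar u_j)F$ and $F$ have the same Gaussian $L^2$ norm, and Cauchy-Schwarz gives (2.5).

## 3 Matrix Model for Multilayer States

### 3.1 Fields and action

Draw a quiver with one node per layer, $K_{ab}$ arrows $a\to b$ for $a<b$, and $(K_{aa}-1)/2$ loops at node $a$. Node $a$ carries the matrix $Z_a$. Each arrow $e:a\to b$, loops included, carries fermionic matrices $\Lambda_e$ of size $N_a\times N_b$ and $\tilde\Lambda_e$ of size $N_b\times N_a$, in conjugate bifundamental representations of $\mathcal G$. We add one neutral boson $y$.

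In the holomorphic representation, states are polynomials in these fields with the standard Fock norm, and conjugate fields act as derivatives. For $g>0$ and $\sigma\ge0$, set
$$W=\sum_{e:a\to b}\mathrm{Tr}\,\tilde\Lambda_e\,(Z_a\Lambda_e-\Lambda_eZ_b+\sigma y\Lambda_e),\qquad D_\phi=\frac{\partial}{\partial\phi}-g\frac{\partial W}{\partial\phi}. \tag{3.1}$$
Here $\phi$ runs over $y$ and the entries of the $\Lambda_e$ and $\tilde\Lambda_e$. The action is
$$S=\int dt\Big[i\sum_a\mathrm{Tr}\,Z_aD_tZ_a^\dagger+iy\dot{\bar y}+i\sum_e\mathrm{Tr}\big(\Lambda_eD_t\Lambda_e^\dagger+\tilde\Lambda_eD_t\tilde\Lambda_e^\dagger\big)-\omega L-\lambda V\Big], \tag{3.2}$$
where $D_t$ is the $\mathcal G$-covariant derivative and
$$V=\sum_\phi D_\phi^\dagger D_\phi,\qquad L=\hat n_Z+\hat n_y-\hat n_\Lambda+L_0. \tag{3.3}$$
The $\hat n$ are number operators and $L_0=\deg\Psi_K$. The potential $V$ consists of mass, Yukawa and quartic terms. It is invariant under independent gauge transformations of the layers, and it commutes with the angular momentum $L$. The term $\omega L$ is the confining potential.

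### 3.2 Constraint equations and solutions

The normal ordered Gauss law selects $\mathcal G$-singlets. The physical space $\mathcal H$ consists of the singlets with $V\Phi=0$, that is,
$$D_\phi\Phi=0\quad\text{for all }\phi. \tag{3.4}$$
Each eigenspace of $L$ is finite dimensional, so these are the states of given angular momentum whose energy stays finite as $\lambda\to\infty$.

Since $W$ is even and nilpotent, $e^{\pm gW}$ are invariant polynomials and $D_\phi=e^{gW}\partial_\phi\,e^{-gW}$. Thus (3.4) says that $e^{-gW}\Phi$ depends only on $Z$. The Gauss law then gives
$$\mathcal H=\{f(Z)\,e^{gW}:f\in\mathcal S\}. \tag{3.5}$$
As $W$ commutes with $L$, the unique ground state in $\mathcal H$ is $e^{gW}$, and
$$\mathrm{Tr}_{\mathcal H}\,q^L=q^{L_0}\prod_a\prod_{m=1}^{N_a}\frac1{1-q^m}. \tag{3.6}$$
At large $N_a$ this counts the states of $n$ chiral edge bosons.

### 3.3 Wave functions

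Write $W=\sum_{\alpha,\beta}\tilde\Lambda_\alpha A_{\alpha\beta}\Lambda_\beta$, where
$$A=\bigoplus_{e:a\to b}\big(Z_a\otimes1-1\otimes Z_b^T+\sigma y\big). \tag{3.7}$$
This matrix has size $M=\sum_eN_aN_b\le\bar KN^2/2$. Up to signs, the coefficients of the fermion monomials in $e^{gW}$ are the minors of $gA$. By the Cauchy-Binet formula, its squared norm in the fermion Fock space is $\det(1+g^2|A|^2)$. The state $fe^{gW}$ therefore defines the probability density
$$h(Z,y)\propto|f(Z)|^2\det(1+g^2|A|^2)\,e^{-\sum\|Z_a\|_2^2-|y|^2}, \tag{3.8}$$
which is of the type studied in section 2.3.

The eigenvalues of $A$ are $z_i^a-z_j^b+\sigma y$. Exactly $P=\sum_aN_a(K_{aa}-1)/2$ of them are identically $\sigma y$, namely those on loops with $i=j$. The other $M-P$ differences $\ell=z_i^a-z_j^b$ have product $\pm J$. The coefficient of the filled state $\Omega=\prod_\alpha\tilde\Lambda_\alpha\Lambda_\alpha$ in $e^{gW}$ is therefore
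$$g^M\det A=g^M(\sigma y)^P\prod_\ell(\ell+\sigma y)=\pm g^M(\sigma y)^P\big(J+O(y)\big). \tag{3.9}$$

By section 2.2, the map
$$\iota(\Delta F)=c\,F(Z)\,\frac{y^P}{\sqrt{P!}}\,\Omega \tag{3.10}$$
embeds all lowest Landau level electron states isometrically in the singlet sector. Since $L_0=\deg\Delta+M-P$, it carries the electron angular momentum to $L$. We call $\iota^\dagger\Phi$ the electron wave function of $\Phi$. Equations (3.5) and (3.9) now give:

**Result I.** *For all $g,\sigma>0$,*
$$\iota^\dagger\big(fe^{gW}\big)=\pm c^{-1}g^M\sigma^P\sqrt{P!}\;f\,\Psi_K. \tag{3.11}$$
*Thus $\iota^\dagger$ is a bijection from $\mathcal H$ onto $\mathcal S\Psi_K$. It preserves angular momentum and carries multiplication by $\mathrm{Tr}\,Z_a^m$ to multiplication by $\sum_i(z_i^a)^m$.*

## 4 Inner Products

A bijection alone says little about the physics, since $n$ decoupled Polychronakos models have the same counting of excitations as (3.6). The matrix $K$ has to appear in the norm.

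### 4.1 Approximate unitarity

**Result II.** *For all $g,\sigma>0$ and every $\Phi\in\mathcal H$, with $\delta$ as in (1.2),*
$$e^{-\delta}\|\Phi\|^2\le\|\iota^\dagger\Phi\|^2\le\|\Phi\|^2. \tag{4.1}$$

The upper bound holds because $\iota$ is an isometry. For the lower bound, let $\Phi=fe^{gW}\ne0$, and let $\Phi_\Omega=g^Mf\det(A)\,\Omega$ be its filled component. Expectations refer to (3.8). Almost surely $A$ is invertible and each $Z_a$ has simple spectrum.

*(i) Condition numbers.* Let $\Pi^a_i$ be the rank one spectral projectors of $Z_a$, and put $\kappa^a_i=\|\Pi_i^a\|_2$. We first show that
$$\mathbb E\sum_i(\kappa_i^a)^2\le20\bar KN^2N_a^2. \tag{4.2}$$

For $z\in\mathbb C$, let $\rho_j(z)$ be the distance from column $j$ of $Z_a-z$ to the span of the other columns. Then $\rho_j(z)^{-1}=\|e_j^\dagger(Z_a-z)^{-1}\|$. As $\epsilon\to0$, the set $\{\rho_j\le\epsilon\}$ contains disjoint discs about the eigenvalues with radii $(1-o(1))\,\epsilon\,\|e_j^\dagger\Pi^a_i\|$. Hence
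$$\sum_i(\kappa_i^a)^2\le\sum_j\liminf_{\epsilon\to0}\frac{\mathrm{Area}\{\rho_j\le\epsilon\}}{\pi\epsilon^2}. \tag{4.3}$$

Fix $z$. Condition on everything except the component $u$ of column $j$ of $Z_a$ along the unit normal to that span. Then $\rho_j=|u-u_*|$ for a fixed $u_*$. Equation (2.3) with $r=1$ gives, for $\epsilon\le1$,
$$\mathbb P(\rho_j(z)\le\epsilon)\le2\epsilon^2\,\mathbb P(\rho_j(z)\le2).$$
Next, $\rho_j(z)$ is at least the smallest singular value of $Z_a-z$, which is at least $\min_i|z-z_i^a|-\|T_a\|_2$. So $\{\rho_j\le2\}$ has area at most $\pi N_a(2+\|T_a\|_2)^2$. Integrating over $z$ and using Fatou's lemma in (4.3),
$$\mathbb E\sum_i(\kappa_i^a)^2\le2N_a^2\big(8+2\,\mathbb E\|T_a\|_2^2\big).$$

In the coordinates (2.2), neither $f$ nor $\Delta$ depends on $T_a$, and $e^{gW}$ has degree at most $M$ in $T_a$. By (2.4), $\mathbb E\|T_a\|_2^2\le N^2/2+M$, whatever $f$ is. Since $8+N^2+2M\le10\bar KN^2$, this proves (4.2).

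*(ii) The fermions are almost filled.* We have
$$\frac{\|\Phi_\Omega\|^2}{\|\Phi\|^2}=\mathbb E\,\frac{|\det gA|^2}{\det(1+g^2|A|^2)}.$$
Jensen's inequality and $\log(1+x^2)\le x$ for $x\ge0$ give
$$\log\frac{\|\Phi\|^2}{\|\Phi_\Omega\|^2}\le\mathbb E\log\det(1+g^{-2}|A|^{-2})\le\frac1g\,\mathbb E\|A^{-1}\|_1. \tag{4.4}$$
The spectral decomposition of (3.7) and the triangle inequality give
$$\|A^{-1}\|_1\le\sum_{e:a\to b}\sum_{i,j}\frac{\kappa_i^a\kappa_j^b}{|z_i^a-z_j^b+\sigma y|}.$$

Given $Z$, the density of $y$ is at most $1/\pi$. Among such densities, the mean of $|y-y_0|^{-1}$ is largest for the uniform law on the unit disc about $y_0$, where it equals $2$. So each inverse denominator has conditional mean at most $2/\sigma$. By Cauchy-Schwarz and (4.2),
$$\mathbb E\sum_{i,j}\kappa_i^a\kappa_j^b\le\sqrt{N_aN_b}\;20\bar KN^2N_aN_b\le20\bar KN^3N_aN_b.$$
Summing over arrows, (4.4) is at most $40\bar KN^3M/(g\sigma)\le20\bar K^2N^5/(g\sigma)$.

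*(iii) The lowest power of $y$ dominates.* Expand $\prod_\ell(\ell+\sigma y)=\sum_m(\sigma y)^mJ_m$, with $J_m\in\mathcal S$. The term $m=0$ of $\Phi_\Omega$ is $\iota\iota^\dagger\Phi$. The polynomial $J_m$ is a sum of at most $M^m/m!$ products, each obtained from $\pm J$ by deleting $m$ factors $\ell$.

As an operator, each $\ell$ satisfies $[\ell^\dagger,\ell]=2$. Hence $\|\ell\psi\|^2\ge2\|\psi\|^2$ for every polynomial $\psi(z)$, symmetric or not. It follows that
$$\|\Delta fJ_m\|\le\frac{M^m}{m!}\,2^{-m/2}\,\|f\Psi_K\|.$$
Different powers of $y$ are orthogonal, and $\|y^{P+m}\|^2=(P+m)!\le P!\,M^m$ because $P+m\le M$. Therefore
$$\frac{\|\Phi_\Omega\|^2}{\|\iota^\dagger\Phi\|^2}\le\sum_m\frac{(\sigma^2M^3/2)^m}{(m!)^2}\le e^{\bar K^3N^6\sigma^2}.$$
Together with (ii), this proves (4.1). ∎

In particular $\|\Phi-\iota\iota^\dagger\Phi\|^2\le\delta\|\Phi\|^2$. For all $\Phi,\Phi'\in\mathcal H$ we obtain
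$$\big|\langle\Phi,\Phi'\rangle-\langle\iota^\dagger\Phi,\iota^\dagger\Phi'\rangle\big|\le\delta\,\|\Phi\|\,\|\Phi'\|. \tag{4.5}$$
The component $\iota\iota^\dagger\Phi$ is also orthogonal to the remainder at each fixed $Z$. So the joint law of all eigenvalues under (3.8) is within total variation distance $\delta$ of the normalized electron density $|f\Psi_K|^2e^{-|z|^2}$.

### 4.2 Obstruction to exact unitarity

Consider now any model with the matrices $Z_a$ and finitely many other bosonic or fermionic oscillators in unitary representations of $\mathcal G$, with the standard positive Fock norm. Let $\mathcal H'$ be the space of polynomial states which

- transform by a fixed character of $\mathcal G$, which is the Gauss law at arbitrary Chern-Simons levels, and
- are annihilated by a given, possibly empty, family of polynomials in the creation and annihilation operators.

This class contains the models of [2] and [8], and the model of section 3.

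**Result III.** *Let all $N_a\ge2$ and $K\ne\mathbf 1$, and suppose that $\mathcal H'$ is stable under multiplication by $\mathcal S$. There is no linear isometric bijection $U:\mathcal H'\to\mathcal S\Psi_K$ such that $U(f\Phi)=f\,U\Phi$ for all $f\in\mathcal S$ and $\Phi\in\mathcal H'$.*

Suppose that $U$ exists, and put $\Phi=U^{-1}\Psi_K$. Then $\mathcal H'=\mathcal S\Phi$.

*(i) The two measures agree.* View $\Phi(Z)$ as a polynomial with values in the Fock space of the other fields. Its squared norm is $\mathcal G$-invariant. Integrate it over $T$ in (2.2), and average over permutations within the layers. This gives a polynomial $Q(z,\bar z)\ge0$ such that
$$\langle f\Phi,f'\Phi\rangle=\int\bar ff'\,|\Delta|^2Q\,e^{-|z|^2}\prod\frac{d^2z}{\pi}\qquad(f,f'\in\mathcal S).$$

Write $|\Delta|^2Q-|\Psi_K|^2=\sum c_{\alpha\beta}\bar z^\alpha z^\beta$. The operator $\mathcal O=\sum c_{\alpha\beta}\partial^\alpha z^\beta$ commutes with these permutations, so it preserves $\mathcal S$. Since $U$ is isometric, all its matrix elements on $\mathcal S$ vanish. Thus $\mathcal O$ annihilates $\mathcal S$.

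At a point with distinct coordinates, the power sums of the layers are local coordinates. Every finite Taylor expansion there is therefore realized by an element of $\mathcal S$. So $\mathcal O=0$, all $c_{\alpha\beta}$ vanish, and $Q=|J|^2$.

*(ii) The state $\Phi$ has a factor.* Since $Q$ is an integral of non-negative continuous terms, $\Phi(Z)=0$ whenever $J(Z)=0$. The polynomial $J(Z)$ is not constant. Let $r$ be one of its irreducible factors. By the Nullstellensatz, $\Phi=r\Phi_1$ with $\Phi_1$ polynomial.

The connected group $\mathcal G$ preserves $r$ up to a character. That character is trivial, because the centre of $\mathcal G$ acts trivially on $Z$. Hence $r\in\mathcal S$, and $\Phi_1$ obeys the Gauss law.

*(iii) The quotient is physical.* Let $D$ be a constraint, of order $m$ in $\partial/\partial Z$. By the Leibniz rule, $r^{m-s}D(r^s\Phi_1)$ is a polynomial in $s$. It vanishes for $s=1,2,\dots$, since $r^s\Phi_1=r^{s-1}\Phi\in\mathcal H'$. It therefore vanishes at $s=0$ as well.

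Thus $\Phi_1\in\mathcal H'=\mathcal S\,r\Phi_1$, which is impossible for non-constant $r$. ∎

Within this class of models, and with eigenvalues as electron coordinates, the exact map sought in [15] does not exist. Result II shows that it can be approached arbitrarily closely.

## 5 Filling Factors at Large $N$

### 5.1 The limiting densities

We now work in the ground state $f=1$, and let $N\to\infty$ with
$$N_a/N\to t_a>0,\qquad g^2N\to\infty,\qquad\log g=o(N),\qquad\sigma^2N\to0. \tag{5.1}$$
This allows any fixed $g>0$ with $\sigma=0$, a regime not covered by Result II. Put
$$x_a=Z_a/\sqrt N,\qquad\zeta^a_i=z^a_i/\sqrt N,\qquad\mu_a^N=\frac1N\sum_i\delta_{\zeta_i^a}.$$
For compactly supported positive measures $\mu_a$ of masses $t_a$, define the energy of the multicomponent plasma [26],
$$\mathcal E(\mu)=\sum_a\int|\zeta|^2d\mu_a-\sum_{a,b}K_{ab}\iint\log|\zeta-\zeta'|\,d\mu_a(\zeta)\,d\mu_b(\zeta'). \tag{5.2}$$

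**Result IV.** *Under (5.1), the laws of $\mu^N$ are tight, and every limit law is concentrated on the minimizers of $\mathcal E$. If $K$ is positive definite, the minimizer is unique and $\mu^N$ converges to it weakly in probability. If moreover the $\nu_a$ of (1.3) are positive and $t_a=\nu_a/\nu$, the limit is*
$$d\mu_a^*=\frac{\nu_a}{\pi}\,\mathbf 1_{\{|\zeta|^2\le1/\nu\}}\,d^2\zeta. \tag{5.3}$$

The difficulty is that the weight (3.8) is not a function of the eigenvalues. We need two facts about non-normal operators.

### 5.2 Brown measures

Let $X$ be a bounded element of a von Neumann algebra with a faithful normal tracial state $\tau$. Its Brown measure $\beta_X$ is the distributional limit of $\frac1{4\pi}\nabla_\zeta^2\,\tau\log(\eta+|X-\zeta|^2)$ as $\eta\downarrow0$. It satisfies $\tau\log|X|=\int\log|\zeta|\,d\beta_X$.

For a Borel set $B$, the Haagerup-Schultz projection $P(X,B)$ is the unique $X$-invariant projection whose two diagonal blocks of $X$ have Brown measures concentrated in $B$ and in its complement. Schultz's theorem ([21], restated in section 1 of [22]) says that commuting $X_1,X_2$ have a joint measure $\beta$ with
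$$\beta(B_1\times B_2)=\tau\big(P(X_1,B_1)\wedge P(X_2,B_2)\big),$$
and that $\beta_{q(X_1,X_2)}$ is the image of $\beta$ under $q$ for every polynomial $q$.

By uniqueness, $P(X\otimes1,B)=P(X,B)\otimes1$. The joint measure of $X\otimes1$ and $1\otimes X'$ is therefore $\beta_X\times\beta_{X'}$, which gives the first fact:
$$(\tau\otimes\tau)\log|X\otimes1-1\otimes X'|=\iint\log|\zeta-\zeta'|\,d\beta_X(\zeta)\,d\beta_{X'}(\zeta'). \tag{5.4}$$

The second fact controls small singular values. For all $\zeta\in\mathbb C$ and $\eta>0$,
$$0\le\mathbb E\big[\log\det(\eta+|x_a-\zeta|^2)-\log\det|x_a-\zeta|^2\big]\le3N\eta^{1/3}. \tag{5.5}$$
To prove it, put $Y=Z_a-\sqrt N\zeta$, $R=(s+|Y|^2)^{-1}$ and $v=\log\det(s+|Y|^2)$, with $s>0$. Differentiating in the entries of $Y$ gives
$$\sum_{i,j}|\partial_{ij}v|^2=\mathrm{Tr}\,R|Y|^2R\le\mathrm{Tr}\,R,\qquad\sum_{i,j}\partial_{ij}\bar\partial_{ij}v=s\,(\mathrm{Tr}\,R)^2.$$
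Integrate the second identity against $h$ and move one derivative onto $h$. Cauchy-Schwarz and (2.5) give
$$s\,(\mathbb E\,\mathrm{Tr}\,R)^2\le s\,\mathbb E(\mathrm{Tr}\,R)^2\le N(\mathbb E\,\mathrm{Tr}\,R)^{1/2}.$$
So $\mathbb E\,\mathrm{Tr}\,R\le(N/s)^{2/3}$. Since $\partial v/\partial s=\mathrm{Tr}\,R$, integration over $0<s<\eta N$ gives (5.5).

### 5.3 Derivation of Result IV

*(i) Norm bounds.* Fix a unit vector $\xi\in\mathbb C^{N_a}$. Adding a multiple of $u\xi^\dagger$ to $Z_a$ changes $A$ by the same multiple of an operator of rank at most $\bar KN$. Every minor of $A$ therefore has degree at most $\bar KN$ in the vector $Z_a\xi$. By (2.4), $\mathbb E\,e^{\|Z_a\xi\|^2/2}\le2^{(\bar K+1)N}$.

The unit sphere has a $\frac12$-net with at most $5^{2N}$ points, and $\|Z_a\|$ is at most twice the maximum of $\|Z_a\xi\|$ on this net. Hence
$$\mathbb E\,e^{N\|x_a\|^2/8}\le5^{2N}2^{(\bar K+1)N}. \tag{5.6}$$
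All moments of $\|x_a\|$ are thus bounded uniformly in $N$, which gives tightness. By (2.4) we also have $\mathbb E|\sigma y|^2/N\le\sigma^2(M+1)/N\to0$.

*(ii) A lower bound from entropy.* Put $\epsilon=1/(g^2N)$, $w=\det(\epsilon+|A|^2/N)$ and
$$F_N=\frac1{N^2}\Big[\log w+\log|\Delta(\zeta)|^2-N\sum_{a,i}|\zeta_i^a|^2\Big].$$
The law (3.8) has density $w/\mathcal Z$ with respect to the standard Gaussian measure, where $\mathcal Z$ is the Gaussian mean of $w$. Its relative entropy is $\mathbb E\log w-\log\mathcal Z$.

Let $p$ be the density of the randomly ordered rescaled eigenvalues. By (2.2), the corresponding Gaussian density is $p_0=C_N^{-1}|\Delta(\zeta)|^2e^{-N\sum|\zeta|^2}$. Relative entropy decreases under passage to the eigenvalues, so
$$\mathbb E\log w-\log\mathcal Z\ge\mathbb E\log p-\mathbb E\log p_0.$$
Comparison of $p$ with a unit Gaussian gives $\mathbb E\log p\ge-N\log\pi-\mathbb E\sum|\zeta|^2=-O(N)$. Therefore
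$$N^2\,\mathbb EF_N\ge\log(C_N\mathcal Z)-O(N). \tag{5.7}$$

By orthogonality of the powers of $y$, the Gaussian mean of $w$ over $y$ is at least its value at $y=0$. There, put $A$ in triangular form by a unitary transformation and keep only the principal minors in the Cauchy-Binet sum. This gives $w\ge\epsilon^P|J(\zeta)|^2$, and so
$$C_N\mathcal Z\ge\epsilon^P\int|\Psi_K(\zeta)|^2e^{-N\sum|\zeta|^2}d\zeta,\qquad P\log\epsilon=o(N^2).$$

Let $\mu$ have bounded, compactly supported densities. Jensen's inequality, with independent points drawn from the laws $\mu_a/t_a$, shows that the logarithm of this integral is at least $-N^2\mathcal E(\mu)-o(N^2)$.

Such measures suffice to approach $\inf\mathcal E$. Indeed, convolution with a radial bump of radius $r$ changes the first term of (5.2) by $O(r^2)$, and by subharmonicity it does not increase the second. The infimum is finite because $\log|\zeta-\zeta'|\le\log(1+|\zeta|)+\log(1+|\zeta'|)$. We conclude that
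$$\liminf_{N\to\infty}\mathbb EF_N\ge-\inf\mathcal E. \tag{5.8}$$

*(iii) Limit operators.* Consider the norms $\|x_a\|$, the measures $\mu_a^N$, the number $\sigma y/\sqrt N$, and the normalized traces of all words in $x_a,x_a^\dagger$. By (i) and Skorokhod's theorem, every subsequence has a further subsequence along which these may be taken to converge almost surely. The limiting traces are those of bounded operators $X_a$ in tracial von Neumann algebras. Call the limiting measures $\mu_a$. They have compact support.

For a smooth compactly supported test function $\varphi$,
$$\int\varphi\,d\mu_a^N=\frac1{4\pi N}\int\nabla^2\varphi\,\log\det|x_a-\zeta|^2\,d^2\zeta.$$
On bounded intervals, $\log(\eta+\cdot)$ is a uniform limit of polynomials. Hence (5.5) and Fatou's lemma give
$$\mathbb E\,\Big|\int\varphi\,d\mu_a-\frac{t_a}{4\pi}\int\nabla^2\varphi\;\tau\log(\eta+|X_a-\zeta|^2)\,d^2\zeta\Big|\le C_\varphi\,\eta^{1/3}.$$
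Letting $\eta\downarrow0$ for a countable dense family of test functions shows that $\mu_a=t_a\beta_{X_a}$ almost surely.

*(iv) An upper bound.* Fix $\eta>0$. In $F_N$, replace $\epsilon$ by $\eta$, and each factor $|\zeta^a_i-\zeta^a_j|^2$ of $|\Delta|^2$ by $\eta+|\zeta^a_i-\zeta^a_j|^2$. For large $N$ this increases $F_N$. The new quantity is bounded in modulus by $C_\eta\big(1+\sum_a\|x_a\|^2+\sigma|y|/\sqrt N\big)$, so it is uniformly integrable by (i). It converges almost surely, and hence in mean, to
$$\sum_{e:a\to b}t_at_b\,(\tau\otimes\tau)\log\big(\eta+|X_a\otimes1-1\otimes X_b^{\rm op}|^2\big)+\frac12\sum_a\iint\log(\eta+|\zeta-\zeta'|^2)\,d\mu_a\,d\mu_a-\sum_a\int|\zeta|^2d\mu_a .$$
Here $X_b^{\rm op}$, the limit of $x_b^T$, is $X_b$ viewed in the opposite algebra. It has the same Brown measure as $X_b$.

Now let $\eta\downarrow0$. By (5.4) and (iii), each arrow contributes $2\iint\log|\zeta-\zeta'|\,d\mu_a\,d\mu_b$. Counting arrows, the whole expression decreases to $-\mathcal E(\mu)$. Monotone convergence and (5.8) give $\mathbb E\,\mathcal E(\mu)\le\inf\mathcal E$. Thus $\mu$ is almost surely a minimizer.

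*(v) The minimizer.* The form $-\iint\log|\zeta-\zeta'|\,d\chi\,d\chi'$ is positive definite on compactly supported signed measures of zero mass and finite energy ([25], Lemma I.1.8). For positive definite $K$, the functional $\mathcal E$ is therefore strictly convex where it is finite, and its minimizer is unique.

For the measures (5.3), $\sum_bK_{ab}\mu_b^*$ has density $1/\pi$ on the disc $|\zeta|^2\le1/\nu$, for every $a$. The function
$$\mathcal U(\zeta)=|\zeta|^2-\frac2\pi\int_{|\zeta'|^2\le1/\nu}\log|\zeta-\zeta'|\,d^2\zeta'$$
is constant on this disc and larger outside it. For $\mu$ of finite energy, put $\chi_a=\mu_a-\mu_a^*$. Then
$$\mathcal E(\mu)-\mathcal E(\mu^*)=\sum_a\int\mathcal U\,d\chi_a-\sum_{a,b}K_{ab}\iint\log|\zeta-\zeta'|\,d\chi_a\,d\chi_b\ge0.$$
This proves Result IV. ∎

## 6 Examples and Hierarchies

### 6.1 Two layers

Take diagonal entries $k_1,k_2$ and off-diagonal entry $l<\min(k_1,k_2)$. Then
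$$\nu_1=\frac{k_2-l}{k_1k_2-l^2},\qquad\nu_2=\frac{k_1-l}{k_1k_2-l^2},\qquad\nu=\frac{k_1+k_2-2l}{k_1k_2-l^2}. \tag{6.1}$$
The $(3,3,1)$ state at $\nu=1/2$ has one loop at each node and one arrow between the nodes. A second arrow gives the $(3,3,2)$ state at $\nu=2/5$.

Equation (1.3) agrees with the Wen-Zee formula [5]. It replaces the expression $\mathrm{Tr}\,K^{-1}$ proposed for coupled layers in [4], which omits the off-diagonal entries of $K^{-1}$ and would give $3/4$ and $6/5$ in these two cases.

### 6.2 Jain hierarchy

The matrix $K_{ab}=\delta_{ab}+2p$ with $p\ge1$ is positive definite. Its quiver has $p$ loops at each node and $2p$ arrows between each pair of nodes. Result IV gives
$$\nu_a=\frac1{2np+1},\qquad\nu=\frac n{2np+1}. \tag{6.2}$$

### 6.3 Haldane hierarchy

Let $G$ be tridiagonal, with $G_{ii}=p_i$ and $G_{i,i\pm1}=-1$. Here $p_1\ge1$ is odd, the other $p_i\ge2$ are even, and the charge vector is $e_1$.

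The negative entries are removed by a standard change of basis [5]. Let $B\in SL(n,\mathbb Z)$ have entries $1$ on and below the diagonal and $0$ above it. Then $Be_1=(1,\dots,1)^T$, and $K=BGB^T$ has entries
$$K_{ab}=m_{\min(a,b)}-1+\delta_{ab},\qquad m_a=p_1+\sum_{i=2}^a(p_i-2). \tag{6.3}$$
The $m_a$ are odd, positive and non-decreasing. So $K$ belongs to our class, and it is the identity plus a positive semidefinite matrix.

Define $d_{n+2}=0$, $d_{n+1}=1$ and $d_i=p_id_{i+1}-d_{i+2}$. Then $(G^{-1}e_1)_i=d_{i+1}/d_1$. The vector $(\nu_a)$ equals $B^{-T}G^{-1}e_1$, so
$$\nu_a=\frac{d_{a+1}-d_{a+2}}{d_1},\qquad\nu=\frac{d_2}{d_1}=\cfrac1{p_1-\cfrac1{p_2-\cdots-\cfrac1{p_n}}}. \tag{6.4}$$
For $2\le i\le n$ we have $d_i-d_{i+1}=(p_i-2)d_{i+1}+(d_{i+1}-d_{i+2})$, which is at least $1$ by downward induction. Hence $d_1>0$ and every $\nu_a>0$. Results I, II and IV thus apply at every level of this hierarchy.

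## 7 Discussion and Conclusion

The fermions in (3.1) play the role of the mutual Chern-Simons term. On diagonal matrices with $\sigma=0$, the squared norm of $e^{gW}$ is $\prod_\ell(1+g^2|\ell|^2)$. This is the Jastrow factor $|J|^2$ with its zeros smoothed over a length $1/g$. The model then has two regimes.

(a) Once $1/g$ is small compared with the droplet radius, in the sense of (5.1), the densities are those of the fluid with matrix $K$.

(b) When $\sigma$ and $1/g$ are suitable inverse powers of $N$, the whole physical space reproduces the Halperin states with their true inner product, up to the error (1.2). By Result III, some error is unavoidable in this class of models. We have not optimized the exponents.

The results have the following limits. They concern the matrix model on the plane, and we have not constructed a continuum NC field theory. Hierarchical states appear as multicomponent fluids with an equivalent $K$ matrix, without antisymmetrization between components. Formula (5.3) requires positive definite $K$, so it does not cover non-chiral states such as the series $n/(2np-1)$. Finally, we impose (3.4) as constraints, and we make no claim that the gap of $V$ is uniform in $N$.
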